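\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\enc}{\operatorname{enc}}

\title{The area law does not imply soficity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a sofic shift, the contents of a finite region can be certified with a number of bits proportional to its boundary. We prove that the converse fails in every dimension $d\ge 2$, for a reason unrelated to computability. We construct a non-sofic shift with a polynomial-time language that obeys this area law, with a single constant, for any number of regions of any shapes at once. The proof uses a new necessary condition for soficity, in which the information crossing a boundary is summed over all scales. We also show that the criteria using $r$ regions form a strict hierarchy, with exponential gaps.
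\end{abstract}

\maketitle

\section{Introduction}

A one-dimensional subshift is sofic exactly when it has finitely many follower sets. No comparable test is known on $\Z^d$ for $d\ge2$, and it is a basic problem of multidimensional symbolic dynamics to understand why a subshift can fail to be sofic.

Two reasons are known. The first is computational. Sofic shifts are effectively closed, and Destombes and Romashchenko~\cite{DR22} found finer obstructions using resource-bounded Kolmogorov complexity.

The second is a shortage of communication. If two configurations of a covering shift of finite type agree on the boundary of a region, the contents of that region can be exchanged. So what the outside needs to know about a region fits into a number of bits proportional to its boundary. We call this the \emph{area law}. Versions of it underlie the classical mirror shift, the criteria of \cite{P13,KM13,GJ15}, and their analogue on groups~\cite{BBSS25}. Gladkov and Mitrofanov~\cite{GM26} recently stated it as a bound on nondeterministic communication complexity, which implies the criterion of Kass and Madden. Combining this bound with a theorem of Raz and Spieker~\cite{RS95}, they proved that the Odd Shift is not sofic for $d\ge3$.

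Westrick~\cite{W17} remarked that the effectively closed non-sofic shifts known at the time all concentrate too much information in a small area. In the other direction, soficity has been proved when the information in a region is scarce and easy to process \cite{W17,CGPV26}. Callard, Guillon, Paviet Salomon and Vanier~\cite{CGPV26} point out that a gap remains between their sufficient condition and the known necessary ones. This suggests the following question.

\begin{question}\label{q:main}
Suppose that a subshift is easy to compute and obeys the area law. Must it be sofic?
\end{question}

We show that the answer is no, even for a very strong form of the area law. Our examples are not even letter-to-letter images of topological Markov fields. Such images need not be computable at all, so the obstruction concerns information alone.

\subsection{No fixed number of regions is enough}

The criteria above cut out one region. One can also cut out $r$ regions and change them independently. Theorem~\ref{thm:block} gives, for every $r$, a non-sofic shift in which any $r$ regions need only logarithmically many bits each, while some $r+1$ cubes need a number of bits proportional to their volume. Already for $r=1$ this shows that the criterion of \cite{GM26} can miss non-soficity by an exponential margin. Proposition~\ref{prop:log} shows that the logarithm is of optimal order.

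The proof uses the number-on-the-forehead model~\cite{CFL83} and the lower bound of Babai, Nisan and Szegedy~\cite{BNS92}. For abstract functions, the existence of an exponential gap between two-party and three-party nondeterministic complexity was proved by Draisma, Kushilevitz and Weinreb~\cite{DKW11}. The device of accepting every input whose copies disagree appears in lower bounds for finite automata~\cite{HSKKS02}. Our examples are explicit, and they have to withstand every way of cutting the lattice, including cuts through the middle of the inputs.

\subsection{Non-soficity without a bottleneck}

The main result is Theorem~\ref{thm:main}. It gives one non-sofic shift, the Ruler Shift, with the following property. In any finite family of disjoint regions, each region $F$ needs at most $C|\partial F|$ bits, where $C$ depends only on $d$. A cube of side $n$ even needs only $O(n^{d-1}/\log n)$ bits. So no argument that fixes a family of regions, counts their boundary colorings and pastes can show that this shift is not sofic.

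We prove non-soficity with a new necessary condition, Theorem~\ref{thm:sum}. The area law bounds the information per unit of boundary at each scale. Theorem~\ref{thm:sum} bounds the \emph{sum} of these quantities over all scales, provided the information at different scales is independent. For the Ruler Shift this sum is a harmonic series. Summation over scales is familiar from lower bounds for circuit layouts~\cite{L84} and data structures~\cite{PD06}; here it is carried out by an entropy argument inside the cover.

We do not obtain a characterization of soficity, and both shifts are built for the purpose. The results show that a characterization cannot consist of bounds on cuts together with ease of computation. Apart from the basic properties of Shannon entropy, the proofs are self-contained.

\subsection{AI Usage Disclosure}

This paper, including its proofs, was written by an AI system.

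\section{Notation and Definitions}

Throughout, $d\ge2$, logarithms are binary, and $e_1,\dots,e_d$ is the standard basis of $\Z^d$. A \textbf{subshift} is a closed translation-invariant subset of $\A^{\Z^d}$, where $\A$ is a finite alphabet. All subshifts below are nonempty.

A \textbf{region} is a finite nonempty set $F\subset\Z^d$. Its \textbf{boundary} $\partial F$ consists of the cells of $F$ that have a neighbor outside $F$. A \textbf{run} of $F$ is a maximal subset of the form $\{v,v+e_1,\dots,v+(\ell-1)e_1\}$. The first cell of a run belongs to $\partial F$. Moving from the cells of one run in the direction $e_2$, we reach distinct cells of $\partial F$. Therefore
\begin{equation}\label{eq:runs}
F\text{ has at most }|\partial F|\text{ runs,}\qquad\text{and}\qquad |F|\le|\partial F|^2 .
\end{equation}

\subsection{Sofic shifts and Markov covers}

A subshift is \textbf{sofic} if it is a factor of a shift of finite type (SFT). After the usual recoding, the SFT may be taken to be nearest neighbor and the factor map to act letter by letter.

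\begin{definition}\label{def:markov}
A \emph{Markov cover} of $X\subseteq\A^{\Z^d}$ is a subshift $Y\subseteq\B^{\Z^d}$ together with a map $\pi\colon\B\to\A$ such that $\pi(Y)=X$ and the following holds. If $F$ is a region and $y,y'\in Y$ agree on $\partial F$, then the configuration equal to $y'$ on $F$ and to $y$ elsewhere belongs to $Y$.
\end{definition}

Nearest neighbor SFTs have this property, so every sofic shift has a Markov cover. So does every letter-to-letter image of a topological Markov field in the sense of~\cite{CHMMP14}. Having a Markov cover places no restriction on computability. For instance, any subshift whose configurations are constant in the direction $e_2$ is its own Markov cover.

\subsection{The area law}

Let $X\subseteq \A^{\Z^d}$ be a subshift and let $F_1,\dots,F_r$ be disjoint regions. Write $F_0$ for the complement of their union.

\begin{definition}
A \emph{scheme} for $F_1,\dots,F_r$ consists of a family $\Omega_i$ of subsets of $\A^{F_i}$ for each $i=1,\dots,r$, with the following property. For every $x\in X$ there are sets $A_i\in\Omega_i$ such that
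\[
x\in\{x|_{F_0}\}\times A_1\times\dots\times A_r\subseteq X .
\]
The \emph{cost} of $F_i$ in the scheme is $\log|\Omega_i|$.

The subshift $X$ \emph{obeys the area law} if there is a constant $C$ such that every finite family of disjoint regions has a scheme in which each $F_i$ costs at most $C|\partial F_i|$.
\end{definition}

Let $N_X(F_1,\dots,F_r)$ be the logarithm of the least number of product sets $A_0\times\dots\times A_r$, with $A_i\subseteq\A^{F_i}$, whose union is $X$. This is the nondeterministic communication complexity of membership in $X$ for $r+1$ parties. The quantity bounded in~\cite{GM26} is $N_X([-n,n]^d)$. For every scheme,
\begin{equation}\label{eq:total}
N_X(F_1,\dots,F_r)\le\sum_{i=1}^r\log|\Omega_i| .
\end{equation}
Indeed, for each tuple $(A_1,\dots,A_r)$ one takes the largest $A_0$ for which the product lies in $X$.

\begin{proposition}\label{prop:area}
A subshift with a Markov cover obeys the area law, with $C=\log|\B|$.
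\end{proposition}

\begin{proof}
For $\omega\in\B^{\partial F_i}$ put $A_{i,\omega}=\{\pi(y')|_{F_i}: y'\in Y,\ y'|_{\partial F_i}=\omega\}$, and let $\Omega_i$ consist of these sets. Given $x=\pi(y)$, choose $A_i=A_{i,\omega}$ with $\omega=y|_{\partial F_i}$. Now apply Definition~\ref{def:markov} to $F_1,\dots,F_r$ in turn.
\end{proof}

\subsection{Shifts defined by layouts}

Fix $m\ge3$. In our examples each cell carries $m$ bits and a subset of the two \textbf{markers} $\mathsf P,\mathsf Q$. Constants in $O(\cdot)$ depend only on $d$ and $m$.

A \textbf{group} is a tuple $(v^1,\dots,v^m)$ of distinct cells. The cell $v^h$ has \textbf{role} $h$. It \textbf{holds} all of its bits except the $h$-th, which is ignored. In a given configuration, the group is \textbf{consistent} if any two of its cells agree on the bits that both hold. A consistent group thus stores one word in $\{0,1\}^m$, and \emph{any two of its cells determine this word}. It is \textbf{full} if the word is $11\dots1$.

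A \textbf{layout} assigns to each pair $p,q\in\Z^d$ finitely many \textbf{levels}, in a way that commutes with translations. Each level is a finite set of groups, and no two groups share a cell. A level is consistent if all its groups are.

\begin{definition}
The \emph{shift of a layout} consists of the configurations that satisfy two rules.
\begin{enumerate}
\item Each marker occurs at most once.
\item If $\mathsf P$ occurs at $p$ and $\mathsf Q$ at $q$, then every consistent level assigned to $(p,q)$ has an even number of full groups.
\end{enumerate}
\end{definition}

Every violation is visible in a finite pattern, so this is a subshift. An inconsistent level imposes no constraint. We write $B(p,q)=\{v: p_i\le v_i\le q_i\text{ for all }i\}$.

\subsection{The Block Shift}

The \textbf{Block Shift} $S_m$ is the shift of the following layout. There is one level. With $w=q_1-p_1+1$, its groups are
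\[
(v,\ v+we_1,\ \dots,\ v+(m-1)we_1),\qquad v\in B(p,q).
\]
So the roles occupy $m$ adjacent translates of $B(p,q)$.

\subsection{The Ruler Shift}

The \textbf{Ruler Shift} $S_{ruler}$ has $m=4$. For $j\ge0$ put $L_j=2^{j+1}$. Level $j$ consists of all groups
\[
(v,\ v+L_je_1,\ v+2L_je_1,\ v+3L_je_1)
\]
that are contained in $B(p,q)$ and satisfy
\[
v_1-p_1\equiv 2^j \pmod{4L_j},\qquad v_2-p_2\equiv0\pmod{j+1}.
\]
Let $\nu(v)$ be the $2$-adic valuation of $v_1-p_1$, with $\nu(v)=\infty$ if $v_1=p_1$. All cells of level $j$ have $\nu(v)=j$, and their roles are determined by $v_1-p_1$ modulo $4L_j$. Hence the groups are disjoint, and only finitely many levels are nonempty.

For both shifts, a pattern on a cube occurs in the shift if and only if no violation is visible inside it. To extend such a pattern, add no markers, and make inconsistent any level that reaches outside the cube. So both languages are decidable in polynomial time.

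\section{Non-Soficity of the Block Shift}

In this section we prove the following theorem and prepare the tools for the next two.

\begin{theorem}\label{thm:block}
Let $d\ge2$, $r\ge1$ and $X=S_{r+2}$.
\begin{enumerate}
\item Any $r$ disjoint regions have a scheme in which $F_i$ costs $O(\log(1+|\partial F_i|))$.
\item For every $n$ there are $r+1$ disjoint cubes of side $n$ with
\[
N_X(F_1,\dots,F_{r+1})\ge n^d/4^{r+1}-1 .
\]
\end{enumerate}
In particular, $X$ has no Markov cover and is not sofic.
\end{theorem}

\subsection{Communication Complexity Preliminaries}

For $z=(z^1,\dots,z^m)\in(\{0,1\}^M)^m$, put
\[
\chi(z)=(-1)^{\sum_{g=1}^M z^1_gz^2_g\cdots z^m_g}.
\]
Call $z$ \emph{even} if $\chi(z)=1$, and let $Z(m,M)$ be the set of even inputs. The next lemma is due to Babai, Nisan and Szegedy~\cite{BNS92}. We include the standard proof, in the form given by Chung and Tetali~\cite{CT93} and Raz~\cite{R00}.

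\begin{lemma}\label{le:bns}
Let $T=T_1\cap\dots\cap T_m$, where membership in $T_h\subseteq(\{0,1\}^M)^m$ does not depend on $z^h$. If $T\subseteq Z(m,M)$, then
\[
|T|\le 2^{\,1-M/4^{m-1}}\,|Z(m,M)| .
\]
\end{lemma}

\begin{proof}
For $k\ge1$ and $I\subseteq\{1,\dots,M\}$, let
\[
D_k(I)=\sup\Bigl|\E\,(-1)^{\sum_{g\in I}z^1_g\cdots z^k_g}\prod_{h=1}^kf_h(z)\Bigr| .
\]
Here $z$ is uniform, and the supremum is over functions $f_h$ with values in $[-1,1]$ that do not depend on $z^h$. We claim that
\[
D_k(I)^{2^{k-1}}\le(1-2^{1-k})^{|I|},
\]
with the convention $0^0=1$. This is clear for $k=1$.

For $k\ge2$, apply the Cauchy--Schwarz inequality to the expectation over $z^1,\dots,z^{k-1}$. This removes $f_k$ and replaces $z^k$ by two independent copies $u,u'$. We get $D_k(I)^2\le\E\,D_{k-1}(I')$, where $I'=\{g\in I:u_g\ne u'_g\}$ is a uniform random subset of $I$. By Jensen's inequality and induction,
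\[
D_k(I)^{2^{k-1}}\le\E\,(1-2^{2-k})^{|I'|}=(1-2^{1-k})^{|I|},
\]
which proves the claim.

Since $\chi=1$ on $T$, the density of $T$ equals $\E\,\chi\prod_h\mathbf 1_{T_h}$. By the claim it is at most $(1-2^{1-m})^{M/2^{m-1}}\le2^{-M/4^{m-1}}$. Finally, $\E\chi=(1-2^{1-m})^M\ge0$, so $Z(m,M)$ has density at least $1/2$.
\end{proof}

\subsection{Lower and upper bounds for layouts}

Let $X$ be the shift of a layout. Fix $p,q$ and a level with $M$ groups, numbered from $1$ to $M$. For $z\in(\{0,1\}^M)^m$, define a pattern of bits $\enc(z)$ on this level as follows. The cell of role $h$ in group $g$ gets $z^i_g$ as its $i$-th bit for $i\neq h$, and $0$ as its $h$-th bit. The level is then consistent, and it has an even number of full groups exactly when $z$ is even.

Let $R\subseteq X$ be a set of configurations with markers at $p$ and $q$. We say that $R$ \textbf{splits} the level if, for any $x^1,\dots,x^m\in R$, some $x\in R$ agrees with $x^h$ on the cells of role $h$ of this level, for every $h$.

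\begin{lemma}\label{le:lower}
If $R$ splits a level with $M$ groups, then $\enc(z)$ occurs on that level in an element of $R$ for at most $2^{1-M/4^{m-1}}|Z(m,M)|$ values of $z$.
\end{lemma}

\begin{proof}
Let $T_h$ be the set of $z$ such that some element of $R$ agrees with $\enc(z)$ on the cells of role $h$. This condition does not depend on $z^h$. Since $R$ splits the level, $T_1\cap\dots\cap T_m$ is exactly the set of $z$ for which $\enc(z)$ occurs in an element of $R$. Every such $z$ is even because $R\subseteq X$. Apply Lemma~\ref{le:bns}.
\end{proof}

We now describe how to build schemes. Fix disjoint regions $F_1,\dots,F_r$. A \textbf{plan} does two things for each pair $(p,q)$. It chooses sets $E_i\subseteq F_i$, and it \emph{assigns} some of the groups to regions, each group to at most one. We require that
\begin{itemize}
\item a group assigned to $F_i$ has at least two cells in $F_i$;
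\item an unassigned group has at least two cells in $F_0\cup E_1\cup\dots\cup E_r$.
\end{itemize}
A group assigned to $F_i$ \emph{looks full} if its first two cells in $F_i$ hold only ones. This depends only on the pattern on $F_i$. A consistent group looks full if and only if it is full.

Let $x\in X$ contain both markers. For each inconsistent level of $x$, choose two cells of one group that disagree on a bit they both hold, and call them \emph{witnesses}. The \textbf{record} of $F_i$ in $x$ consists of:
\begin{enumerate}
\item[(a)] the markers in $F_i$ and their positions;
\item[(b)] the set $E_i$ and the bits on it;
\item[(c)] the witnesses in $F_i\setminus E_i$ and the bits on them;
\item[(d)] for each level that has groups assigned to $F_i$, the set of these groups and the parity of the number of them that look full.
\end{enumerate}
If a marker is absent from $x$, the record consists of (a) alone.

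\begin{lemma}\label{le:upper}
Every plan gives a scheme in which $|\Omega_i|$ is at most the number of possible records of $F_i$.
\end{lemma}

\begin{proof}
To a record of $F_i$ associate the set $A_i$ of all patterns on $F_i$ that have the recorded markers, bits and parities. Let $\Omega_i$ consist of these sets. Take $x\in X$ and the sets $A_i$ given by its records, and let $x'\in\{x|_{F_0}\}\times A_1\times\dots\times A_r$. The markers of $x'$ are those of $x$, so we may assume that both are present.

Consider a level that is consistent in $x'$. The witnesses are unchanged, so it is consistent in $x$ as well, and it has an even number of full groups there. Each unassigned group has two unchanged cells, so it stores the same word in $x$ and $x'$. Among the groups assigned to any one region, the parity of the number of full groups is unchanged. Hence the level has an even number of full groups in $x'$, and $x'\in X$.
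\end{proof}

Two facts will be used to count records. First, (a) has at most $(|F_i|+1)^2$ values. Second, for a fixed finite set $U$, the set $B(p,q)\cap U$ takes at most $|U|^{2d}+1$ values. Indeed, if it is nonempty, it is determined by the least and greatest value of each coordinate on it.

\subsection{Proof of Theorem \ref{thm:block}}

Put $m=r+2$.

(1) Take all $E_i$ empty. Assign each group to the first region that contains two of its cells, if there is one. Otherwise at most $r$ of its cells lie in the regions, so at least two lie in $F_0$. This is a plan.

Fix $F=F_i$. There are at most two witnesses, so (c) has at most $(2^m|F|+1)^2$ values. If some group is assigned to $F$, then two cells of $F$ differ by $swe_1$ with $1\le s<m$. So $w$ takes at most $m|F|^2$ values. Given $w$, the groups that meet $F$ are determined by the intersection of $B(p,q)$ with $\bigcup_{s=0}^{m-1}(F-swe_1)$, a set of size at most $m|F|$. The regions are fixed, so this also determines which groups are assigned to $F$. Thus there are $(1+|F|)^{O(1)}$ records, and we conclude by Lemma~\ref{le:upper} and~\eqref{eq:runs}.

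(2) Let $p=0$ and $q=(n-1,\dots,n-1)$, and put $F_s=B(p,q)+sne_1$ for $1\le s\le r+1$. The level has $M=n^d$ groups. Its cells of role $1$ lie in $F_0$, and its cells of role $s+1$ form $F_s$.

Take a product set $A_0\times\dots\times A_{r+1}\subseteq X$. Its elements with markers at $p$ and $q$ again form a product set, so they split the level. For every even $z$, the pattern $\enc(z)$ occurs in a configuration of $X$ with these markers. By Lemma~\ref{le:lower}, at least $2^{M/4^{r+1}-1}$ product sets are needed to cover these configurations.

The boundaries of the cubes have size $O(n^{d-1})$. So (2) and~\eqref{eq:total} show that $X$ does not obey the area law, and Proposition~\ref{prop:area} finishes the proof. \qed

\medskip

The gap between one region and many regions cannot be more than exponential.

\begin{proposition}\label{prop:log}
For any subshift $X$, any disjoint regions $F_1,\dots,F_r$ have a scheme in which $F_i$ costs at most $2^{N_X(F_i)}$. In particular, if $N_X(F)\le\log|\partial F|+O(1)$ for all regions $F$, then $X$ obeys the area law.
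\end{proposition}

\begin{proof}
Write $X$ as a union of $K=2^{N_X(F_i)}$ sets $A_0^s\times A_1^s$ with $A_1^s\subseteq\A^{F_i}$. Call two patterns on $F_i$ equivalent if they belong to the same sets $A_1^s$. There are at most $2^K$ classes, and replacing a pattern by an equivalent one keeps any configuration in $X$. Let $\Omega_i$ be the set of classes, and perform the replacements one region at a time.
\end{proof}

\section{The Ruler Shift Obeys the Area Law}

We now state the main result.

\begin{theorem}\label{thm:main}
For every $d\ge2$, the Ruler Shift has the following properties.
\begin{enumerate}
\item It obeys the area law.
\item The schemes in \textup{(1)} can be chosen so that every region that is a cube of side $n\ge4$ costs $O(n^{d-1}/\log n)$.
\item A single cube $F$ of side $n\ge2$ satisfies $N_{S_{ruler}}(F)=O(\log^2n)$.
\item It has no Markov cover. In particular, it is not sofic.
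\end{enumerate}
\end{theorem}

For comparison, in the SFT of binary configurations that are constant in the direction $e_1$, a cube of side $n$ costs at least $n^{d-1}$ in every scheme.

Parts (1)--(3) are proved here, and part (4) in Section~\ref{sec:sum}. The idea is that a long run evaluates the groups of small levels by itself, and it contains few cells of large levels.

\subsection{Arbitrary regions}

Fix disjoint regions $F_1,\dots,F_r$ and a pair $(p,q)$. Call a cell $v\in F_i$ \textbf{exposed} if its run in $F_i$ has length less than $2^{\nu(v)+2}$. Let $E_i$ be the set of exposed cells of $F_i$.

Two exposed cells in a run of length $\ell$ have first coordinates that differ by a multiple of a power of two greater than $\ell/4$. So each run contains at most four exposed cells, and by~\eqref{eq:runs},
\begin{equation}\label{eq:exposed}
|E_i|\le4|\partial F_i| .
\end{equation}

Let $(v^1,v^2,v^3,v^4)$ be a group of level $j$. If $v^2$ is an unexposed cell of some region, assign the group to that region. Otherwise, if $v^3$ is an unexposed cell of some region, assign the group to that one. In the remaining case leave the group unassigned.

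This is a plan. An unexposed cell $v\in\{v^2,v^3\}$ lies in a run of length at least $2L_j$. That run contains $v-L_je_1$ or $v+L_je_1$, and both of these cells belong to the group. In an unassigned group, each of $v^2,v^3$ is exposed or lies in $F_0$.

Fix $F=F_i$ and put $J=\lceil\log|F|\rceil$. If $F$ contains an unexposed cell of level $j$, then $2^{j+2}\le|F|$, so $j+2\le J$. We count the parts of the record of $F$.

\smallskip
\noindent\emph{Part \textup{(b)}.} A cell of $F$ with $\nu(v)\ge J$ is always exposed. So $E_i$ depends only on $p_1$ modulo $2^J$. By~\eqref{eq:exposed}, the bits on $E_i$ take at most $2^{16|\partial F|}$ values.

\smallskip
\noindent\emph{Part \textup{(c)}.} The witnesses in $F\setminus E_i$ belong to levels $j\le J$, with at most two in each level. This gives at most $(16|F|+1)^{2(J+1)}$ values.

\smallskip
\noindent\emph{Part \textup{(d)}.} A group assigned to $F$ has level $j\le J-2$. It lies in the fixed set
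\[
U=\{v+se_1: v\in F,\ |s|\le2|F|\},
\]
because $3L_j\le 2|F|$. The groups of these levels that lie in $U$ are determined by $p_1$ modulo $2^{J+1}$, by the residues of $p_2$ modulo $1,2,\dots,J$, and by $B(p,q)\cap U$. The region to which a group is assigned depends only on the group and on the fixed regions. Including the parities, (d) takes at most
\[
2^{J+1}\cdot J!\cdot(|U|^{2d}+1)\cdot2^{J}
\]
values.

\smallskip
Altogether, by Lemma~\ref{le:upper}, the cost of $F$ is at most
\[
16|\partial F|+O\bigl((J+1)^2\bigr).
\]
By~\eqref{eq:runs} we have $J\le2\log|\partial F|+1$, so this is $O(|\partial F|)$. The constant does not depend on the number or the shapes of the regions. This proves (1).

\subsection{Cubes}

Suppose that $F_i$ is a cube of side $n\ge4$. Keep the same assignment, but keep in $E_i$ only the exposed cells $v$ with $\nu(v)<\infty$ and $v_2\equiv p_2\pmod{\nu(v)+1}$. These include all exposed cells that belong to groups. So we still have a plan, and the counts for (c) and (d) are unchanged.

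All runs of $F_i$ have length $n$. Hence the exposed cells lie in at most four hyperplanes $v_1=\mathrm{const}$, and they satisfy $\nu(v)+1>\log n-1$. In each of these hyperplanes, the retained values of $v_2$ form an arithmetic progression with difference $\nu(v)+1$ in an interval of length $n$. So there are $n^{O(1)}$ possibilities for $E_i$, and
\[
|E_i|\le4n^{d-2}\Bigl(\frac{n}{\log n-1}+1\Bigr).
\]
The cost of $F_i$ is therefore $O(n^{d-1}/\log n+\log^2n)=O(n^{d-1}/\log n)$. This proves (2).

For (3) there is a single region, a cube $F$ of side $n$. Take $E_1$ empty, and assign to $F$ every group with at least two cells in $F$. Every other group has at least three cells in $F_0$, so this is a plan.

Among $n$ consecutive integers, at most one has $2$-adic valuation at least $\log n$. So at most $\log n+2$ levels meet $F$, and (c) takes $2^{O(\log^2n)}$ values. An assigned group of level $j$ has $L_j<n$, which gives $2^{j+2}\le|F|$. So the count for (d) above still applies. The cost of $F$ is $O(\log^2n)$, and (3) follows from~\eqref{eq:total}.

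\section{Non-Soficity of the Ruler Shift}\label{sec:sum}

Parallel walls at spacing $L_j$ separate the four cells of every group of level $j$, so they must carry information about that level. They have enough area to do so. However, a wall in one such family also belongs to a family at every other spacing. We show that the demands of the different families on a cell add up.

\subsection{Summing the area law over scales}

Let $Q=\{0,\dots,n\}^d$ with $n\ge2$. For a positive integer $L$ and a residue $a$ modulo $L$, consider the family of \textbf{walls}
\[
W(L,a)=\{v\in Q: v_1\equiv a\pmod L\}.
\]
For $W=W(L,a)$, the connected components of $Q\setminus(\partial Q\cup W)$ are called \textbf{slabs}. A slab is a rectangular box, on which $v_1$ takes fewer than $L$ consecutive values.

\begin{definition}
A set $R\subseteq X$ is a \emph{$W$-box} if its elements all agree on $\partial Q\cup W$ and the following holds. For any $x,x'\in R$ and any slab, the configuration equal to $x'$ on the slab and to $x$ elsewhere belongs to $R$.
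\end{definition}

\begin{theorem}\label{thm:sum}
Let $X$ have a Markov cover with alphabet $\B$, and put $\beta=\log|\B|$. Let $L_0,\dots,L_{t-1}$ be positive integers, each dividing the next. Let $Z_0,\dots,Z_{t-1}$ be finite nonempty sets, and let
\[
\xi\colon Z_0\times\dots\times Z_{t-1}\to X
\]
be any map. Suppose that for every $j$, every residue $a$ and every $W(L_j,a)$-box $R\subseteq X$, the projection of $\xi^{-1}(R)$ to $Z_j$ has at most $2^{-\kappa_j}|Z_j|$ elements. Then
\[
\sum_{j=0}^{t-1}L_j\bigl(\kappa_j-\beta|\partial Q|\bigr)\le\beta|Q| .
\]
\end{theorem}

For a single scale this is the area law for slabs, up to the term coming from $\partial Q$. The area law would only bound each summand separately.

\begin{proof}
Let $(Y,\pi)$ be the cover. Choose a lift in $Y$ of each configuration in the image of $\xi$. Let $z_0,\dots,z_{t-1}$ be independent and uniform in $Z_0,\dots,Z_{t-1}$, and let $y$ be the chosen lift of $\xi(z_0,\dots,z_{t-1})$. We write $y_U$ for the restriction of $y$ to $U$, and $z_{>j}$ for $(z_{j+1},\dots,z_{t-1})$. The symbols $H$ and $I$ denote Shannon entropy and mutual information.

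\smallskip
\noindent\emph{Step 1: one family of walls.} Let $W=W(L_j,a)$ and $\omega\in\B^{\partial Q\cup W}$. The set
\[
R_\omega=\{\pi(y'): y'\in Y,\ y'_{\partial Q\cup W}=\omega\}
\]
is a $W$-box. To see this, enlarge a slab by one cell in every direction. The result is a rectangular region whose boundary is the added layer, and this layer lies in $\partial Q\cup W$. So Definition~\ref{def:markov} applies.

By hypothesis, the value of $y_{\partial Q\cup W}$ therefore confines $z_j$ to a set of size at most $2^{-\kappa_j}|Z_j|$. Thus
\[
H(z_j\mid z_{>j},y_{\partial Q},y_W)\le\log|Z_j|-\kappa_j .
\]
By independence, $H(z_j\mid z_{>j},y_{\partial Q})\ge\log|Z_j|-\beta|\partial Q|$. Subtracting,
\begin{equation}\label{eq:wall}
I(z_j;\,y_W\mid z_{>j},y_{\partial Q})\ge\kappa_j-\beta|\partial Q| .
\end{equation}

\smallskip
\noindent\emph{Step 2: distributing the information among cells.} Fix a linear order on $Q$. For $v\in Q$ put
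\[
P_j(v)=\{u\in Q: u<v,\ u_1\equiv v_1\!\!\pmod{L_j}\},\qquad
\iota_j(v)=I\bigl(z_j;\,y_v\mid z_{>j},y_{\partial Q},y_{P_j(v)}\bigr).
\]
If $v\in W(L_j,a)$, then $P_j(v)$ is the set of earlier cells of $W(L_j,a)$. By the chain rule, the left side of~\eqref{eq:wall} equals $\sum_{v\in W}\iota_j(v)$. The $L_j$ families $W(L_j,a)$ partition $Q$. Summing over $a$, we obtain
\begin{equation}\label{eq:level}
\sum_{v\in Q}\iota_j(v)\ge L_j\bigl(\kappa_j-\beta|\partial Q|\bigr).
\end{equation}

\smallskip
\noindent\emph{Step 3: one cell.} Fix $v$. For $0\le j<t$ put
\[
h_j=H\bigl(y_v\mid z_{>j},y_{\partial Q},y_{P_j(v)}\bigr),
\]
and put $h_{-1}=0$. For $j\ge1$ we have $P_j(v)\subseteq P_{j-1}(v)$, because $L_{j-1}$ divides $L_j$. Conditioning does not increase entropy, so
\[
H\bigl(y_v\mid z_j,z_{>j},y_{\partial Q},y_{P_j(v)}\bigr)\ge h_{j-1}.
\]
This inequality is trivially true for $j=0$ as well. It says that $\iota_j(v)\le h_j-h_{j-1}$. The sum telescopes:
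\[
\sum_{j=0}^{t-1}\iota_j(v)\le h_{t-1}\le\beta .
\]
Summing over $v\in Q$ and using~\eqref{eq:level} proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(4)}

Suppose that $S_{ruler}$ has a Markov cover, with $\beta=\log|\B|$. Fix $t\ge1$, and let $n$ be a positive multiple of $2^{t+2}$. Put $p=0$ and $q=(n,\dots,n)$, so that $B(p,q)=Q$. As before, $L_j=2^{j+1}$.

Let $j<t$. The first cell of a group of level $j$ has $n/(4L_j)$ possible first coordinates and at least $(n+1)/(j+1)$ possible second coordinates. Its remaining coordinates are arbitrary. So the number $M_j$ of groups of level $j$ satisfies
\begin{equation}\label{eq:groups}
L_jM_j\ge\frac{n(n+1)^{d-1}}{4(j+1)} .
\end{equation}

Let $Z_j=Z(4,M_j)$. Define $\xi(z_0,\dots,z_{t-1})$ to have its markers at $p$ and $q$, the pattern $\enc(z_j)$ on level $j$ for each $j<t$, and all other bits equal to $0$. Every level is consistent and has an even number of full groups. Hence $\xi$ takes values in $S_{ruler}$.

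Let $W=W(L_j,a)$, and let $R$ be a $W$-box that meets the image of $\xi$. Since $p,q\in\partial Q$, all elements of $R$ have their markers at $p$ and $q$. We claim that $R$ splits level $j$.

The cells of this level lie in the hyperplanes $v_1\equiv2^j\pmod{L_j}$, and the role is constant on each hyperplane. A slab meets at most one of these hyperplanes. Given $x^1,\dots,x^4\in R$, start from $x^1$ and copy $x^h$ onto every slab that contains cells of level $j$ and role $h$. The result belongs to $R$. The remaining cells of level $j$ lie in $\partial Q\cup W$, where all elements of $R$ agree. This proves the claim.

By Lemma~\ref{le:lower} with $m=4$, the hypothesis of Theorem~\ref{thm:sum} holds with $\kappa_j=M_j/64-1$. Together with~\eqref{eq:groups}, the theorem gives
\[
\frac{n(n+1)^{d-1}}{256}\sum_{j=0}^{t-1}\frac1{j+1}
\le\beta(n+1)^d+2^{t+1}\bigl(1+\beta|\partial Q|\bigr).
\]
Divide by $(n+1)^d$ and let $n\to\infty$ with $t$ fixed. Since $|\partial Q|=O(n^{d-1})$, we get
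\[
1+\frac12+\dots+\frac1t\le256\,\beta .
\]
This is false for large $t$. So $S_{ruler}$ has no Markov cover, which completes the proof of Theorem~\ref{thm:main} and answers Question~\ref{q:main}. \qed

\begin{remark}
The proof uses only the pasting property of $Y$, and never its translation invariance. So the Ruler Shift is not the projection of any system of nearest neighbor rules over a finite alphabet, even if the rules vary from cell to cell in an arbitrary, non-computable way.
\end{remark}

\end{document}
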